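\documentclass{llncs}
\usepackage{amsmath,amssymb,a4wide}

\DeclareMathOperator{\CH}{CH}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MA}{\textsc{MaxAreaSPP}}
\newcommand{\MP}{\textsc{MaxPerSPP}}
\newtheorem{observation}{Observation}
\newtheorem{open}{Open problem}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\title{Largest convex hulls of imprecise points:\\ hardness for unit disks and a dichotomy for translates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ regions in the plane, we want to select one point in each so that the area or the perimeter of the convex hull is as large as possible. We prove that both problems are strongly NP-hard for unit disks, and that neither has a fully polynomial-time approximation scheme unless $\mathrm{P}=\mathrm{NP}$. The complexity for disks had been open since the work of L\"offler and van Kreveld [Algorithmica 56(2), 235--269 (2010)]. For the area, we determine the complexity for translates of every fixed semialgebraic convex set $K$: the problem is polynomial if $K$ is a polygon and strongly NP-hard otherwise. The algorithm for polygons also maximizes the perimeter. Finally, we show that both problems are NP-hard for non-crossing clusters of points, which answers the open problem of D\'iaz-B\'a\~nez et al.\ [Comput.\ Geom.\ 48(1), 14--29 (2015)].
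\end{abstract}

\section{Introduction}

Let $S$ be a family of $n$ compact regions in the plane. Each region is an \emph{imprecise point}: it contains one input point, whose exact location is unknown. L\"offler and van Kreveld~\cite{LK} asked how large the convex hull of such points can be. D\'iaz-B\'a\~nez et al.~\cite{DB} treat this question as the maximization form of the \textsc{Stabbing Polygon Problem (SPP)}, and we use their names for its two versions.

\begin{definition}
A \emph{selection} consists of one point from each region of $S$. The \MA{} asks for a selection whose convex hull has maximum area, and the \MP{} for one whose convex hull has maximum perimeter. The maximum is denoted by $\OPT$.
\end{definition}

Regions may overlap or coincide, and the perimeter of a segment is twice its length. When all points are measured with the same error bound, the regions are translates of one convex set $K$. A bound on each coordinate gives squares, and a bound on the Euclidean error gives unit disks. Equal squares were solved in~\cite{LK}. For disks, as far as we know, neither a polynomial-time algorithm nor a hardness proof has been found.

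The known hardness proofs do not apply to disks. They connect gadgets by long segments that cross each other, whereas translates of a convex set never cross. D\'iaz-B\'a\~nez et al.\ asked whether the problem stays hard without crossings. We show that it does, and that for the area a single curved arc on the boundary of $K$ is enough.

\subsection{Related work}

L\"offler and van Kreveld~\cite{LK} proved that both problems are NP-hard for arbitrary segments. They gave polynomial-time algorithms for parallel segments and for several families of axis-parallel squares, with running times up to $O(n^{13})$. Ju et al.~\cite{JLZD} improved and extended the area algorithms for squares. For disks, \cite{LK} points to algebraic difficulties in writing down an optimal solution, but such difficulties do not prevent computing one to high precision. For the area, linear-time approximation schemes are known for several kinds of regions, including disks~\cite{KL}.

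D\'iaz-B\'a\~nez et al.~\cite{DB} solved both problems in polynomial time for disjoint segments, and more generally for \emph{islands}, that is, finite point sets with pairwise disjoint convex hulls. For non-crossing clusters of points they proved that the minimization problems are NP-hard and left maximization open.

Minimization for convex regions goes back to Rappaport~\cite{R} and behaves differently. Antoniadis et al.~\cite{ABKS} gave fully polynomial-time approximation schemes (FPTASs) for minimum area and minimum perimeter, even for overlapping convex polygons. Kisfaludi-Bak et al.~\cite{KNO} recently gave approximation schemes for semialgebraic regions, with a conditional lower bound that uses non-convex regions.

\subsection{Our results}

In Section~\ref{sec:alg} we solve both problems in $n^{O(k^2)}$ time for translates of any convex $k$-gon. In Section~\ref{sec:area} we prove that the \MA{} is strongly NP-hard for translates of any fixed convex set that is not a polygon. Together these results classify all shapes for the area. In Section~\ref{sec:per} we prove that the \MP{} is strongly NP-hard for unit disks, and we transfer both hardness results to non-crossing clusters. We do not settle the perimeter for curved shapes other than the disk. Table~\ref{tab} gives an overview.

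\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Regions & Area & Perimeter\\ \hline
Arbitrary segments & NP-hard~\cite{LK} & NP-hard~\cite{LK}\\
Disjoint segments, islands & Polynomial~\cite{DB} & Polynomial~\cite{DB}\\
Parallel segments, equal squares & Polynomial~\cite{LK} & Polynomial~\cite{LK}\\ \hline
Translates of a fixed polygon & Polynomial (Th.~\ref{thm:alg}) & Polynomial (Th.~\ref{thm:alg})\\
Unit disks & Strongly NP-hard (Th.~\ref{thm:area}) & Strongly NP-hard (Th.~\ref{thm:per})\\
Translates of any other fixed $K$ & Strongly NP-hard (Th.~\ref{thm:area}) & Open\\
Non-crossing clusters & NP-complete (Th.~\ref{thm:clusters}) & NP-hard (Th.~\ref{thm:clusters})\\ \hline
\end{tabular}
\vspace{2mm}
\caption{Earlier and new results on largest convex hulls.}\label{tab}
\end{table}

A \emph{fixed convex set} is a compact convex set $K\subset\mathbb R^2$ that is semialgebraic over the rationals. It is not part of the input, which consists of the translation vectors. Points and segments count as polygons.

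We prove \emph{strong NP-hardness} in the following gap form. For some constant $c$, it is NP-hard to distinguish $\OPT\ge\lambda$ from $\OPT\le(1-n^{-c})\lambda$, even if the input coordinates have numerators and a common denominator of absolute value at most $n^c$. This excludes an FPTAS unless $\mathrm P=\mathrm{NP}$, so the hardness is not caused by algebraic numbers. As in~\cite{DB,LK}, the perimeter algorithm compares sums of square roots on a real RAM. For fixed $K$, the area algorithm is also polynomial in the bit model.

\section{Solving the \textsc{SPP} for translates of a polygon}\label{sec:alg}

Let $K$ be a convex polygon with $k\ge2$ vertices, and let the regions be $K+c_1,\dots,K+c_n$, with $n\ge2$. The difficulty is to avoid using one region at two places of the hull. Following the algorithms for squares in~\cite{LK}, we cut the hull into chains at its extreme vertices. We then show that, after polynomially many guesses, only opposite chains compete for regions.

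\subsection{Structure of an optimal solution}

Take the outer normals of the edges of $K$, their opposites, and the four axis directions. Call these directions $u_1,\dots,u_{2\kappa}$ in counterclockwise order, with indices modulo $2\kappa$. Thus $u_{j+\kappa}=-u_j$ and $\kappa\le k+2$. Let $\sigma_j$ be the open sector between $u_j$ and $u_{j+1}$. One vertex $v_j$ of $K$ is its unique extreme point in all directions of $\sigma_j$.

The area and the perimeter of a convex hull are convex functions of each single point. Hence some optimal selection uses only vertices of the regions. Fix such a selection, let $P$ be its hull, and assign each vertex of $P$ to one region in which it was selected. We assume $\OPT>0$, since otherwise every selection is optimal.

Let $f_j$ and $l_j$ be the first and the last vertex of $P$, counterclockwise, that are extreme in direction $u_j$; possibly $f_j=l_j$. We call these vertices \emph{anchors}. \emph{Chain $j$} is the part of $\partial P$ from $l_j$ to $f_{j+1}$. Its edges have their outer normals in $\sigma_j$. Let $S_j$ be the set of indices of the regions assigned to its inner vertices.

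\begin{lemma}\label{lem:corner}
For $i\in S_j$, the point selected in $K+c_i$ is $c_i+v_j$.
\end{lemma}

\begin{proof}
The selected point $p$ is extreme in $P$ only for directions in $\sigma_j$. If $p\ne c_i+v_j$, then $(c_i+v_j)\cdot u>p\cdot u$ for all $u\in\sigma_j$. Replacing $p$ by $c_i+v_j$ therefore gives a hull that strictly contains $P$, which contradicts optimality.
\end{proof}

\subsection{Separating the chains}

\begin{lemma}\label{lem:sep}
For each $j$, we can compute in polynomial time a family $\mathcal F_j$ of $O(n^3)$ subsets of $\{1,\dots,n\}$ with the following property. For every $j'\notin\{j,j+\kappa\}$, some $F\in\mathcal F_j$ satisfies $S_j\subseteq F$ and $S_{j'}\cap F=\emptyset$.
\end{lemma}

\begin{proof}
Use $(u_j\cdot c,\;u_{j+1}\cdot c)$ as coordinates of a point $c$. For a point $x$, let $F(x)$ be the set of indices $i$ such that $c_i$ lies in the open upper-left or the open lower-right quadrant of $x$. There are $O(n^2)$ different sets $F(x)$. Let $\mathcal F_j$ consist of all sets $F(x)$ and $F(x)\cup\{i\}$.

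Along an edge with outer normal in $\pm\sigma_j$, the two coordinates change in opposite directions. Along the edges of chain $j'$ they both strictly increase, or both strictly decrease. By Lemma~\ref{lem:corner}, the points $c_i$ with $i\in S_j$ are thus distinct and lie on the graph of a continuous decreasing bijection $\mathbb R\to\mathbb R$. Likewise, the points $c_i$ with $i\in S_{j'}$ lie on the graph of a continuous increasing bijection. Let $x$ be the point where the two graphs cross. Then $F(x)$ misses $S_{j'}$ and contains all of $S_j$, except for at most one index $i$ with $c_i=x$. Add this index if it exists. It does not belong to $S_{j'}$, because different vertices of $P$ are assigned to different regions.
\end{proof}

\subsection{Getting the overall solution}

We guess the at most $4\kappa$ anchors and their regions. A guess is discarded if one region supplies two different points, or if some edge $f_jl_j$ with $f_j\ne l_j$ does not have outer normal $u_j$. For all $1\le j<j'\le2\kappa$ with $j'\ne j+\kappa$, we also guess a set $F_{jj'}\in\mathcal F_j$. There are $n^{O(k^2)}$ guesses in total.

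Let $C_j$ consist of the regions that supply no anchor, belong to every guessed set $F_{jj'}$, and belong to no guessed set $F_{j'j}$. Then $C_j\cap C_{j'}=\emptyset$ for $j'\notin\{j,j+\kappa\}$. By Lemma~\ref{lem:sep}, for some guess the anchors are correct and $S_j\subseteq C_j$ for all $j$.

Call a chain from $l_j$ to $f_{j+1}$ \emph{admissible} if it is convex, its outer normals lie in $\sigma_j$, and its inner vertices have the form $c_i+v_j$ with $i\in C_j$. Both objectives are sums over directed edges: an edge $pq$ contributes $|pq|$ or $\frac12\det(p,q)$. So for each $j\le\kappa$ we can independently look for the best pair of admissible chains $j$ and $j+\kappa$ that share no region.

This is a dynamic program like the one for parallel segments in~\cite{LK}. Scan $C_j\cup C_{j+\kappa}$ by decreasing $u_j\cdot c_i$. This is the order of the regions along chain $j$, and also along chain $j+\kappa$ traversed backwards. Each region is skipped or appended to one of the two chains. A state stores the position of the scan and the last two vertices of each chain, which suffices to test admissibility. There are $O(n^5)$ states, each with a constant number of transitions.

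In every polygon assembled in this way, the edge normals turn once around the circle in order. The polygon is therefore convex. Its vertices come from different regions, so it is contained in the hull of a selection, and its value is at most $\OPT$. For the correct guess, $P$ is among the candidates.

\begin{theorem}\label{thm:alg}
For $n$ translates of a convex polygon with $k$ vertices, the \MA{} and the \MP{} can be solved in $n^{O(k^2)}$ time.
\end{theorem}

\section{NP-hardness of the \MA{} for curved regions}\label{sec:area}

\begin{theorem}\label{thm:area}
Let $K$ be a fixed convex set that is not a polygon. Then the \MA{} is strongly NP-hard for translates of $K$. In particular, this holds for unit disks.
\end{theorem}

We place many translates almost on top of each other. Two distant translates confine their contribution to a short arc, on which $K$ looks like a parabola. In an optimal solution each of the nearby translates contributes a vertex, and these vertices are almost evenly spaced. Their order affects the area only through a second-order term. We first show that optimizing this term is hard.

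\subsection{A sequencing problem}

We are given $n$ \emph{jobs}. Job $i$ has an integer \emph{height} $\delta_i\le-1$ and an integer \emph{slope} $s_i\ge0$. Given an order of the jobs, number them $1,\dots,n$ in that order and put $\delta_0=\delta_{n+1}=0$. The \emph{cost} of the order is
\begin{equation}\label{eq:cost}
\sum_{j=0}^{n}(\delta_{j+1}-\delta_j)^2+\sum_{1\le j<j'\le n}\max(0,\,s_j-s_{j'}) .
\end{equation}
A pair with a positive term in the second sum is \emph{inverted}.

\begin{lemma}\label{lem:seq}
It is NP-hard to decide whether some order has cost at most a given integer $\Lambda$, even if all $|\delta_i|$ and $s_i$ are bounded by a polynomial in $n$.
\end{lemma}

\begin{proof}
We reduce from \textsc{Numerical Matching with Target Sums}~\cite[SP17]{GJ}. Its input consists of positive integers $a_i,b_i,t_i$ for $1\le i\le m$. The question is whether each target $t_k$ can be written as a sum $a_i+b_{i'}$ so that every $a_i$ and every $b_{i'}$ is used exactly once. This is NP-complete even if the largest number $B$ is polynomial in $m$. We may assume that $m$ is even: otherwise append $a=b=B$ and $t=2B$, and update $m$ and $B$.

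\paragraph{Gadgets}
Put
\[
T=100m^4,\qquad M=500m^4T^2B,\qquad G=\frac{M^2}{5m^3T}=100\,mTMB .
\]
For each $a_i$ we create an \emph{$a$-job} of height $-M-a_i$, and for each $b_i$ a \emph{$b$-job} of height $-2M+b_i$. These are the \emph{items}, and they have slope $0$. We also create $2m$ \emph{blocks} of $T$ identical jobs each. The jobs of block $r$ have slope $rG$. Blocks $2k-1$ and $2k$ have heights $-t_k$ and $-3M+t_k$, in this order if $k$ is odd and in the opposite order if $k$ is even. There are $n=2mT+2m$ jobs.

An order is \emph{canonical} if it lists the blocks $1,\dots,2m$ one after another and, for every $k$, has one $a$-job and one $b$-job between blocks $2k-1$ and $2k$, with the $a$-job next to the higher block.

The \emph{level} of a job is the multiple of $M$ closest to its height. The \emph{rounded cost} of an order is~\eqref{eq:cost} with levels in place of heights. All canonical orders have the same rounded cost $3mM^2+I_0$, where
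\[
I_0=2TG\sum_{k=1}^m\sum_{r=1}^{2k-1}r\le4m^3TG<M^2 .
\]

\paragraph{Optimal orders are canonical}
Consider an order whose rounded cost is at most $3mM^2+I_0$. We show in three steps that it is canonical.

First, call the $(T/2)$-th job of a block, in this order, its \emph{middle}. If the middle of block $r+1$ came before that of block $r$, there would be $T^2/4$ inverted pairs of total cost $T^2G/4=5mM^2$, which is too much. So the middles appear in the order of the blocks.

Second, for each $k$ the level changes by $3M$ between the middles of blocks $2k-1$ and $2k$. Every single change of level is a multiple of $M$. Hence the first sum in the rounded cost is a multiple of $M^2$, and it is at least $M$ times the total variation of the levels, which is at least $3mM$. As $I_0<M^2$, this sum equals $3mM^2$. It follows that the levels are monotone on each of these $m$ passages, change there in steps of exactly $M$, and are constant elsewhere. Each passage thus contains an $a$-job and a $b$-job. By counting it contains exactly one of each, and the two are adjacent. These $m$ pairs of items cut the block jobs into \emph{runs} $0,\dots,m$, whose levels alternate between $0$ and $-3M$. The middle of block $r$ lies in run $\lfloor r/2\rfloor$.

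Third, call a job of block $r$ \emph{misplaced} if it is not in run $q=\lfloor r/2\rfloor$. Because of its level, such a job lies in a run numbered at least $q+2$ or at most $q-2$. In the first case it comes after the first $T/2$ jobs of block $2q+2$. In the second case it comes before the last $T/2$ jobs of block $2q-1$. If $D$ jobs are misplaced, the inverted pairs of block jobs therefore cost at least $DTG/4$. A block job of slope $s$ in run $q'$ forms inverted pairs with items at total cost $2(m-q')s$. These costs add up to $I_0$ when no job is misplaced, and to at least $I_0-4m^2GD$ in general. Since $T/4>4m^2$, we get $D=0$. Then the pairs with items already cost $I_0$, so no pair of block jobs is inverted, and the order is canonical.

All rounded costs are multiples of $G$. Thus the rounded cost of any other order exceeds that of the canonical orders by at least $G$. Cost and rounded cost differ by at most
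\[
(n+1)(12MB+4B^2)\le48\,mTMB<G/2 .
\]
Hence every order of minimum cost is canonical.

\paragraph{Problem reduction}
Suppose that a canonical order puts the items for $a$ and $b$ between blocks $2k-1$ and $2k$, and let $t=t_k$. The three changes of height there cost
\[
(M+a-t)^2+(M-a-b)^2+(M+b-t)^2=3M^2-4Mt+a^2+b^2+t^2+(a+b-t)^2 .
\]
All other terms of~\eqref{eq:cost} are the same in every canonical order. Summing over $k$, the cost is $\Lambda+\sum_k(a+b-t_k)^2$, where $\Lambda$ is an explicit integer that does not depend on the matching. So cost at most $\Lambda$ is attainable if and only if the matching instance is solvable.
\end{proof}

\subsection{Chains near a parabola}

Fix an instance from Lemma~\ref{lem:seq}, and let $C^*$ be its minimum cost. Put $N=n+1$. Let $U$ be a polynomially bounded integer that is at least $N$, at least all $|\delta_i|$ and $s_i$, and larger than a suitable constant depending on $K$. Define
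\[
\eps=U^{-6},\qquad \eta_i(x)=2\eps\delta_i+\eps^2s_ix .
\]
A \emph{job chain} is given by a sequence of $\nu-1$ different jobs, where $1\le\nu\le N$, and by numbers $0=x_0\le x_1\le\dots\le x_\nu=N$. Put $e_0=e_\nu=0$, and put $e_j=\eta_i(x_j)$ if job $i$ is the $j$-th job of the sequence. The vertices of the chain are the points $(x_j,\,e_j-x_j^2/2)$.

Let $\Phi$ be the signed area between the chain and the segment joining its ends. A chord of width $g$ cuts off area $g^3/12$ from the parabola $y=-x^2/2$. With $g_j=x_{j+1}-x_j$, we therefore have
\begin{equation}\label{eq:phi}
\Phi=\frac{N^3}{12}+\sum_{j=0}^{\nu-1}\Big(g_j\,\frac{e_j+e_{j+1}}2-\frac{g_j^3}{12}\Big).
\end{equation}

\begin{lemma}\label{lem:parabola}
The maximum of $\Phi$ over all job chains is $\Phi_0-\eps^2C^*+O(\eps^2/U)$, where
\[
\Phi_0=\frac{N^3-N}{12}+2\eps\sum_i\delta_i+\eps^2\Big(4\sum_i\delta_i^2-\frac4N\Big(\sum_i\delta_i\Big)^2+\sum_is_i+\sum_{i<i'}\max(s_i,s_{i'})\Big).
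\]
\end{lemma}

\begin{proof}
We have $|e_j|\le3\eps U$, so the terms of~\eqref{eq:phi} that involve the $e_j$ add up to at most $3U^{-4}$ in absolute value. If $\nu<N$, then $\sum g_j^3\ge N^3/(N-1)^2\ge N+2$. The chain with $\nu=N$ and all $g_j=1$ has $\sum g_j^3=N$. Hence an optimal chain uses all jobs.

Fix their order, and number them as in~\eqref{eq:cost}. Write $g_j=1+\gamma_j$, so that $\gamma_j\ge-1$ and $\sum_j\gamma_j=0$. Then
\begin{equation}\label{eq:expand}
\Phi=\frac{N^3-N}{12}+2\eps\sum_j\delta_j+\eps^2\sum_js_jx_j+\sum_j\gamma_j\frac{e_j+e_{j+1}}2-\sum_j\frac{\gamma_j^2(3+\gamma_j)}{12}.
\end{equation}
Let $\|\gamma\|$ be the Euclidean norm of $\gamma$. Since $|x_j-j|\le\sqrt N\|\gamma\|$ and $3+\gamma_j\ge2$, the gain over $\gamma=0$ is at most $4\eps U^{3/2}\|\gamma\|-\|\gamma\|^2/6$. We may thus restrict attention to $\|\gamma\|\le24\,\eps U^{3/2}$. With $\beta_j=\delta_j+\delta_{j+1}$, equation~\eqref{eq:expand} becomes
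\[
\Phi=\frac{N^3-N}{12}+2\eps\sum_j\delta_j+\eps^2\sum_jjs_j+\eps\,\gamma\cdot\beta-\frac{\|\gamma\|^2}4+O(\eps^3U^5).
\]
Let $\bar\beta$ be the mean of $\beta_0,\dots,\beta_n$. Subject to $\sum\gamma_j=0$, the expression $\eps\,\gamma\cdot\beta-\|\gamma\|^2/4$ is maximized at $\gamma_j=2\eps(\beta_j-\bar\beta)$, which lies in the permitted range. The maximum is
\[
\eps^2\sum_j(\beta_j-\bar\beta)^2=\eps^2\Big(4\sum_j\delta_j^2-\sum_j(\delta_{j+1}-\delta_j)^2-\frac4N\Big(\sum_j\delta_j\Big)^2\Big).
\]
Moreover,
\[
\sum_jjs_j=\sum_js_j+\sum_{j<j'}\big(\max(s_j,s_{j'})-\max(0,s_j-s_{j'})\big).
\]
So the best value for this order is $\Phi_0$ minus $\eps^2$ times its cost, up to an error of $O(\eps^3U^5)=O(\eps^2/U)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:area}}

The boundary of $K$ is a finite union of points and analytic arcs, and one of the arcs is not straight. That arc contains a point with algebraic coordinates and positive curvature. An affine map multiplies all areas by the same factor. We may therefore assume that this point is the origin, and that near it the upper boundary of $K$ is the graph $y=-f(x)$ of an analytic function with $f(x)=x^2/2+O(|x|^3)$. Hidden constants below depend only on $K$.

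\paragraph{Gadgets}
Put $w=U^{-17}$ and $R=w^{-10}$. Consider the boundary points $p=(0,0)$ and $q=(wN,-f(wN))$ of $K$, and let $\mu=f'(wN)$. Note that $wN/2\le\mu\le2wN$. The instance consists of the following $n+4$ translates.
\begin{itemize}
\item For each job $i$, the \emph{job region} $K_i=K+\big(w\eps^2s_i,\ w^2(2\eps\delta_i+\eps^4s_i^2/2)\big)$.
\item Two copies of $K$, called \emph{pins}.
\item The two \emph{walls} $K^-=K+(-R,0)$ and $K^+=K+(R,-\mu R)$.
\end{itemize}
For $-1\le x\le N+1$, the top point of $K_i$ with abscissa $wx$ has ordinate
\begin{equation}\label{eq:top}
w^2\big(\eta_i(x)-x^2/2+O(wU^3)\big).
\end{equation}
Let $D_p(z)=(0,1)\cdot(p-z)$ and $D_q(z)=(\mu,1)\cdot(q-z)$ be the vertical distances of a point $z$ below the tangents of $K$ at $p$ and at $q$. Since $K$ is convex and bounded, and has positive curvature near the origin,
\begin{equation}\label{eq:pin}
D_p(z)=\Omega(|z-p|^2)\quad\text{and}\quad D_q(z)=\Omega(|z-q|^2)\qquad\text{for }z\in K .
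\end{equation}
Since $\delta_i\le-1$, we also have
\begin{equation}\label{eq:below}
D_p(z),\,D_q(z)\ \ge\ w^2\big(2\eps-2\eps^2U^2-\eps^4U^2\big)\ \ge\ w^2\eps\qquad\text{for }z\in K_i .
\end{equation}

\paragraph{Shape of the hull}
Consider any selection, with points $z^-\in K^-$ and $z^+\in K^+$. All other selected points are at distance $O(1)$ from the origin, whereas the line $z^-z^+$ passes at distance $\Omega(\mu R)$ below it. So the hull has the lower edge $z^-z^+$, and its upper boundary is $z^-,z_0,\dots,z_\nu,z^+$ from left to right, for some $\nu\ge0$. Its area is
\[
Q(z^-,z_0,z_\nu,z^+)+\mathrm{cap}(z_0,\dots,z_\nu),
\]
where $Q$ is the signed area of a quadrilateral, positive when clockwise, and $\mathrm{cap}$ is the signed area between a chain and the segment joining its ends. We have $z^-=(-R,0)+O(1)$ and $z^+=(R,-\mu R)+O(1)$, so the shoelace formula gives
\begin{equation}\label{eq:quad}
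Q(z^-,z_0,z_\nu,z^+)=Q(z^-,p,q,z^+)-\frac R2\big(D_p(z_0)+D_q(z_\nu)\big)+O\big(|z_0-p|+|z_\nu-q|\big).
\end{equation}
Let $\Gamma$ be the maximum of $Q(z^-,p,q,z^+)$ over $z^-\in K^-$ and $z^+\in K^+$.

\paragraph{Problem reduction}
We claim that
\begin{equation}\label{eq:opt}
\OPT=\Gamma+w^3\big(\max\Phi+O(wU^4)\big).
\end{equation}

For the lower bound, take an optimal job chain. Select $z^-$ and $z^+$ attaining $\Gamma$, select $p$ and $q$ in the pins, and select the top point with abscissa $wx_j$ in the region of the $j$-th job. The hull contains the region between the resulting $x$-monotone chain and the segment $z^-z^+$. By~\eqref{eq:top}, this region has area $\Gamma+w^3(\max\Phi+O(wU^4))$. The hull also contains the quadrilateral $z^-pqz^+$, so $\OPT\ge\Gamma$.

For the upper bound, take an optimal selection. Its cap has area $O(1)$, and $D_p,D_q\ge0$ on the pins and the job regions. Hence~\eqref{eq:quad} and $\OPT\ge\Gamma$ imply that $D_p(z_0)$ and $D_q(z_\nu)$ are $O(1/R)=O(w^{10})$. By~\eqref{eq:below}, neither $z_0$ nor $z_\nu$ lies in a job region. So they lie in $K$, and by~\eqref{eq:pin} they are within $O(w^5)$ of $p$ and $q$, respectively. In particular they are different and use up both pins. The vertices $z_1,\dots,z_{\nu-1}$ thus come from different job regions, and
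\[
\OPT\le\Gamma+\mathrm{cap}(z_0,\dots,z_\nu)+O(w^5).
\]
Raise each of $z_1,\dots,z_{\nu-1}$ vertically to the top of its region, which does not decrease the cap. Then move $z_0$ to $p$ and $z_\nu$ to $q$, and slide the other vertices along the tops of their regions until their abscissae lie in $[0,wN]$. Each point moves by $O(w^5)$ in this second step, so the cap changes by $O(w^5)$. The abscissae divided by $w$ now define a job chain. By~\eqref{eq:top}, the cap is at most $w^3(\max\Phi+O(wU^4))$. This proves~\eqref{eq:opt}.

As $wU^4=\eps^2/U$, Lemma~\ref{lem:parabola} gives
\[
\OPT=\Gamma+w^3\Phi_0-w^3\eps^2\big(C^*+O(1/U)\big).
\]
For large $U$, the cases $C^*\le\Lambda$ and $C^*\ge\Lambda+1$ are therefore separated by a gap of $w^3\eps^2/2$, while $\OPT=O(R^2)$. Both $R$ and the inverse of the gap are polynomial in $n$. Appendix~\ref{app} explains how to round the coordinates and compute the threshold. This completes the proof of Theorem~\ref{thm:area}.\hfill\qed

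\medskip
Theorems~\ref{thm:alg} and~\ref{thm:area} give the dichotomy.

\begin{corollary}
Let $K$ be a fixed convex set. The \MA{} for translates of $K$ is solvable in polynomial time if $K$ is a polygon, and it is strongly NP-hard otherwise.
\end{corollary}

\section{NP-hardness of the \MP{} for unit disks}\label{sec:per}

The perimeter needs a different reduction. Here the disks share a short interval of directions, much as jobs share a machine. Each disk prefers a subinterval of a certain length, and a few disks also strongly prefer a certain position. These play the role of the separator jobs in the standard scheduling reductions from \textsc{3-Partition}~\cite{GJ}.

\begin{theorem}\label{thm:per}
The \MP{} is strongly NP-hard for unit disks.
\end{theorem}

\begin{proof}
An instance of \textsc{3-Partition}~\cite[SP15]{GJ} consists of integers $a_1,\dots,a_{3m}$ strictly between $B/4$ and $B/2$, with sum $mB$. The question is whether they can be split into $m$ groups of sum $B$. This is NP-complete even if $B$ is polynomial in $m$, and we may assume that $m$ is large.

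\paragraph{Gadgets}
Let $u(\theta)=(\cos\theta,\sin\theta)$, and put
\[
H=3000\,m^3B^3,\qquad w=H^{-3},\qquad R=H^{13},\qquad \omega=w\big(mB+(m-1)H\big).
\]
Note that $wH\le\omega\le wmH<1$. We create $4m-1$ \emph{near disks}, each with a preferred length $\ell_i$ and a preferred direction $d_i$.
\begin{itemize}
\item The \emph{item} for $a_i$ has $\ell_i=wa_i$ and $d_i=0$.
\item For $1\le k<m$, the $k$-th \emph{separator} has $\ell_i=wH$ and $d_i=w\big(kB+(k-\frac12)H\big)$.
\end{itemize}
Thus $\sum_i\ell_i=\omega$. Near disk $i$ has center $\rho_iu(d_i)$, where
\[
\rho_i=\frac1{\cos(\ell_i/2)}-1,\qquad\text{so that}\qquad \ell_i^2/8\le\rho_i\le\ell_i^2/4 .
\]
We add two \emph{walls}, with centers $Ru(-\pi/2)$ and $Ru(\omega+\pi/2)$.

\paragraph{Effect of the walls}
By Cauchy's formula, the perimeter of the hull is $\int_0^{2\pi}\max_z z\cdot u(\theta)\,d\theta$, where $z$ ranges over the selected points. Let $z^-$ and $z^+$ be the points selected in the two walls, and let $Z$ be the set of the others. Up to an error of $O(1)$, the value $z\cdot u(\theta)$ is $0$ for $z\in Z$, it is $R\sin(\theta-\omega)$ for $z^+$, and it is $-R\sin\theta$ for $z^-$. These three functions are the largest on
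\[
[0,\omega],\qquad[\omega,\pi+\omega/2],\qquad[\pi+\omega/2,2\pi],
\]
respectively. At distance $x$ from the nearest endpoint of these arcs, the largest exceeds the others by $\Omega(R\min(x,\omega))$, and $R\omega\ge H^{11}$. So $Z$, $z^+$ and $z^-$ are extreme on their respective arcs, except on a set of measure $O(1/R)$, where the error is $O(1)$.

For an arc $I$ of length $L$ and midpoint $\theta$, we have $\int_Iu=2\sin(L/2)\,u(\theta)$. The best contribution of each wall on its arc is therefore $R(1+\cos(\omega/2))+2\cos(\omega/4)$. Consequently,
\begin{equation}\label{eq:walls}
\OPT=2R\Big(1+\cos\frac\omega2\Big)+4\cos\frac\omega4+V+O(1/R),\qquad V=\max_Z\int_0^\omega\max_{z\in Z}z\cdot u(\theta)\,d\theta .
\end{equation}

\paragraph{Schedules}
A \emph{schedule} is a partition of $[0,\omega]$ into intervals, one for each near disk and possibly of length $0$. Let $L_i$ be the length and $\theta_i$ the midpoint of the interval of disk $i$. The integral of $z\cdot u$ over this interval, for $z$ in disk $i$, is at most
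\begin{equation}\label{eq:share}
2\sin(L_i/2)\big(1+\rho_i\cos(\theta_i-d_i)\big),
\end{equation}
with equality for $z=\rho_iu(d_i)+u(\theta_i)$. Every $Z$ defines a schedule, because each of its points is extreme on an interval of $[0,\omega]$. Hence $V$ is the maximum, over all schedules, of the sum of the terms~\eqref{eq:share}.

As $\sum L_i=\sum\ell_i$, this sum equals $\sum_i2\tan(\ell_i/2)$ minus the \emph{loss} $\sum_i(E_i+F_i)$, where
\[
E_i=\int_{\ell_i}^{L_i}\frac{\cos(\ell_i/2)-\cos(t/2)}{\cos(\ell_i/2)}\,dt,\qquad
F_i=2\sin(L_i/2)\,\rho_i\big(1-\cos(\theta_i-d_i)\big)\ge0 .
\]
For $t,\ell\in[0,1]$, the difference $\cos(\ell/2)-\cos(t/2)=2\sin\frac{t+\ell}4\sin\frac{t-\ell}4$ has the sign of $t-\ell$ and absolute value at least $\ell|t-\ell|/10$. Therefore
\begin{equation}\label{eq:E}
E_i\ge\ell_i(L_i-\ell_i)^2/20 .
\end{equation}

\paragraph{Problem reduction}
Put $\Delta=w^5m^3B^3H^2=w^5H^3/3000$.

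Suppose that the $m$ groups exist. Let $L_i=\ell_i$ for all $i$, and list the groups with the separators between them in their natural order. Then all $E_i$ vanish, and so do the $F_i$ of the separators. The loss is at most
\[
\sum_{\text{items}}\ell_i\cdot\frac{\ell_i^2}4\cdot\frac{\omega^2}2\le\frac{w^3mB^3\,(wmH)^2}8=\frac\Delta8 .
\]

Conversely, suppose that some schedule has loss at most $\Delta$. From~\eqref{eq:E} and $\ell_i\ge w$ we get $|L_i-\ell_i|\le wH^{-3/2}$ for all $i$, and hence $\sum_i|L_i-\ell_i|\le w/10$. For a separator we then have $2\sin(L_i/2)\ge0.9\,wH$ and $\rho_i\ge w^2H^2/8$. Using $1-\cos x\ge x^2/3$ for $|x|\le1$, we obtain
\[
w^3H^3(\theta_i-d_i)^2/30\le F_i\le\Delta,\qquad\text{so}\qquad|\theta_i-d_i|\le w/10 .
\]
In particular, the separators appear in their natural order. Let $A_k$ be the sum of the numbers whose items come before the $k$-th separator. The midpoint of this separator is within $w/10$ of $w(A_k+(k-\frac12)H)$. It is also within $w/10$ of $w(kB+(k-\frac12)H)$. As $A_k$ is an integer, $A_k=kB$ for all $k$. The separators thus cut the items into $m$ groups of sum $B$.

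We have $\Delta=H^{-12}/3000$ and $1/R=H^{-13}$. By~\eqref{eq:walls}, the values of $\OPT$ for solvable and unsolvable instances lie on opposite sides of an explicit threshold, with a gap of at least $\Delta/2$. Moreover, $\OPT=O(R)$, and $H$ is polynomial in $m$. The rounding is again done in Appendix~\ref{app}.
\end{proof}

The overlap in our constructions cannot be avoided unless $\mathrm P=\mathrm{NP}$. Indeed, for $n\ge3$ disjoint unit disks, $\OPT$ is at least half the diameter of their union, for both measures. Replace each disk by the vertices of a fine inscribed polygon and run the algorithm for islands of~\cite{DB}. By Observation~\ref{obs} in the appendix, this is an FPTAS.

\subsection{Consequences for non-crossing clusters}

A \emph{cluster} is a finite point set. As in~\cite{DB}, two clusters are \emph{non-crossing} if at most two edges of the convex hull of their union join a point of one to a point of the other.

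\begin{theorem}\label{thm:clusters}
For pairwise non-crossing clusters, the \MA{} is NP-complete and the \MP{} is NP-hard. Neither has an FPTAS unless $\mathrm P=\mathrm{NP}$. This holds even if all clusters are translates of one set in convex position.
\end{theorem}

\begin{proof}
Take an instance with unit disks from Theorem~\ref{thm:area} or Theorem~\ref{thm:per}, and let $\xi>0$ be inverse polynomial and small enough. Choose a set $J$ of polynomially many rational points on the unit circle such that $\CH(J)$ is within Hausdorff distance $\xi$ of the disk. Move each center $c_i$ by at most $\xi$ so that no difference of two centers is zero or parallel to a difference of two points of $J$. Treated one at a time, each center has to avoid polynomially many lines, so a grid of polynomial size contains a suitable position.

The clusters $J+c_i$ have no points in common. An edge of the hull of $(J+c_i)\cup(J+c_{i'})$ that joins the two clusters has its outer normal orthogonal to $c_i-c_{i'}$. There are two such normals, and each of the two supporting lines contains exactly one point of each cluster. So the clusters are non-crossing.

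By convexity of the objective in each point, the optimum for the clusters equals the optimum for their convex hulls. By Observation~\ref{obs}, it differs from the optimum for the disks by $O(\xi R)$, which preserves the gap. The area problem is in NP because the area of a selection is rational and computable in polynomial time.
\end{proof}

The same proof shows that no algorithm for translates of a convex $k$-gon is polynomial in both $n$ and $k$, unless $\mathrm P=\mathrm{NP}$. Two questions remain.

\begin{open}
Is the \MP{} NP-hard for translates of every fixed convex set that is not a polygon?
\end{open}

\begin{open}
For pairwise disjoint unit disks, can a $(1-\eps)$-approximation be computed in time polynomial in the input size and $\log(1/\eps)$?
\end{open}

\begin{thebibliography}{9}

\bibitem{ABKS}
A.~Antoniadis, M.~de Berg, S.~Kisfaludi-Bak, and A.~Skarlatos.
Computing smallest convex intersecting polygons.
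In \emph{Proc.\ ESA}, 2022. arXiv:2208.07567.

\bibitem{DB}
J.~M. D\'iaz-B\'a\~nez, M.~Korman, P.~P\'erez-Lantero, A.~Pilz, C.~Seara, and R.~I. Silveira.
New results on stabbing segments with a polygon.
\emph{Comput.\ Geom.}, 48(1):14--29, 2015. arXiv:1211.1490.

\bibitem{GJ}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability}. Freeman, 1979.

\bibitem{JLZD}
W.~Ju, J.~Luo, B.~Zhu, and O.~Daescu.
Largest area convex hull of imprecise data based on axis-aligned squares.
\emph{J.\ Comb.\ Optim.}, 26(4):832--859, 2013.

\bibitem{KNO}
S.~Kisfaludi-Bak, B.~J. Naranjo, and S.~Odak.
Approximating a minimum intersecting convex polytope.
arXiv:2611.36665, 2026.

\bibitem{KL}
M.~van Kreveld and M.~L\"offler.
Approximating largest convex hulls for imprecise points.
\emph{J.\ Discrete Algorithms}, 6(4):583--594, 2008.

\bibitem{LK}
M.~L\"offler and M.~van Kreveld.
Largest and smallest convex hulls for imprecise points.
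\emph{Algorithmica}, 56(2):235--269, 2010.

\bibitem{R}
D.~Rappaport.
Minimum polygon transversals of line segments.
\emph{Int.\ J.\ Comput.\ Geom.\ Appl.}, 5(3):243--256, 1995.

\end{thebibliography}

\appendix
\section{Rational coordinates for Theorems~\ref{thm:area} and~\ref{thm:per}}\label{app}

\begin{observation}\label{obs}
Suppose that all regions lie in a disk of radius $O(R)$, where $R\ge1$. If each region is replaced by a compact set at Hausdorff distance at most $\xi\le1$ from it, then $\OPT$ changes by $O(\xi R)$, for both measures.
\end{observation}

\begin{proof}
Each selection of one instance has a counterpart in the other whose points are at distance at most $\xi$. Each of the two hulls lies in the $\xi$-neighborhood of the other. Passing to the $\xi$-neighborhood adds $2\pi\xi$ to the perimeter and $O(\xi R)$ to the area.
\end{proof}

In both reductions, $R$ and the inverse of the gap are bounded by a polynomial in the number of regions. By Observation~\ref{obs}, we can round the translation vectors to multiples of $1/n^c$, for a suitable constant $c$, and change $\OPT$ by less than a tenth of the gap. The coordinates are values of fixed algebraic or trigonometric functions, so this takes polynomial time. For Theorem~\ref{thm:area}, we undo the normalizing affine map before rounding. Its coefficients are fixed algebraic numbers, so it changes distances and areas only by constant factors.

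The thresholds are also needed only up to a tenth of the gap. For Theorem~\ref{thm:per}, the threshold is given by~\eqref{eq:walls} and the explicit sum $\sum_i2\tan(\ell_i/2)$. For Theorem~\ref{thm:area}, the only quantity not given by a formula is $\Gamma$. The function $Q(z^-,p,q,z^+)$ is $O(R)$-Lipschitz in $z^-$ and $z^+$. Since $K$ is convex and has interior points, the points of a square grid of spacing $\xi$ that lie in a wall come within $O(\xi)$ of every point of that wall. Trying all pairs of such grid points, for an inverse-polynomial $\xi$, gives $\Gamma$ to the required precision in polynomial time.

\end{document}
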